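\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pad}{pad}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Cluster distance between Pl\"ucker coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximal weakly separated collections are the sets of face labels of reduced plabic graphs, and they index the clusters of Pl\"ucker coordinates on the Grassmannian. The \emph{cluster distance} between two sets $I$ and $J$ is the least number of labels that must be replaced to turn a collection containing $I$ into a collection containing $J$. Farber and Galashin introduced this distance, computed it for balanced pairs and for complementary pairs made of four intervals, and gave upper bounds in the remaining cases. We find the cluster distance for every pair. The proof sorts a weakly separated collection by shifts, each of which loses at most one set. We also obtain the cluster distance between any two flag minors.
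\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{weakly separated collection} is a family of $m$-element subsets of $[n]$, drawn on a circle, in which the two differences of any two members can be separated by a chord. These collections were introduced by Leclerc and Zelevinsky~\cite{LZ}. The maximal ones are the sets of face labels of Postnikov's reduced plabic graphs for the Grassmannian $\Gr(m,n)$~\cite{Pos,OPS}, and they give clusters in its coordinate ring~\cite{Sco06,OPS}. Two sets belong to a common collection exactly when they are weakly separated. For two sets $I$ and $J$ which are not, Farber and Galashin~\cite{FG} asked how close they can come to lying in the same cluster. They measured this by the \emph{cluster distance}
\[
d(I,J)=\min |\mc C_1\setminus \mc C_2|,
\]
where the minimum is over maximal weakly separated collections $\mc C_1\ni I$ and $\mc C_2\ni J$.

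The most familiar case is $m=2$, where the maximal collections are the triangulations of an $n$-gon. Two crossing diagonals span a quadrilateral, the rest of the polygon can be triangulated once for both, and so the distance is $1$. For larger $m$ the answer depends on how $I$ and $J$ interlace. We record this with the following data, where $I$ and $J$ are not weakly separated.
\begin{itemize}
\item Let $k=|I\setminus J|=|J\setminus I|$, and erase from the circle everything except these $2k$ elements.
\item The remaining elements fall into maximal runs $P_1,\ldots,P_{2u}$, in clockwise order, which we call \emph{blocks}. The odd blocks make up $I\setminus J$, the even blocks make up $J\setminus I$, and $u\ge2$. Let $p_i=|P_i|$.
\item A pair $(i,j)$, with $i$ odd and $j$ even, is \emph{heavy} if $P_i$ and $P_j$ are not adjacent on the circle and $p_i+p_j\ge k$.
\end{itemize}

Farber and Galashin call $I,J$ \emph{balanced} if $p_i+p_j<k$ for all $i\ne j$. In that case they prove a purity theorem for the family $\mc A_{I,J}$ of sets weakly separated from both $I$ and $J$: all maximal weakly separated collections inside it have the same size. From this they obtain $d(I,J)=(k-1)^2-\sum_i\binom{p_i}{2}$~\cite[Section~3]{FG}. They also compute the distance for complementary pairs with four blocks, using the octahedron recurrence. For the other unbalanced pairs they give upper bounds~\cite[Sections~3 and~10]{FG}, and to our knowledge the exact value has remained open. Our main theorem determines it.

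\begin{theorem}\label{main}
Let $I,J\in\binom{[n]}{m}$ be two sets which are not weakly separated. Then
\[
d(I,J)=(k-1)^2-\sum_{i=1}^{2u}\binom{p_i}{2}-\sum_{(i,j)\text{ \rm heavy}}(p_i+p_j-k+1).
\]
\end{theorem}

In particular, the balanced formula is valid exactly when there are no heavy pairs. A square move changes one face label, so the theorem also bounds from below, for every pair, the \emph{mutation distance} of Farber and Postnikov~\cite{FP}. This is the least number of square moves leading from a collection containing $I$ to one containing $J$.

The new part of Theorem~\ref{main} is the lower bound on $d(I,J)$. The idea of sharpening the upper bound by terms $p_i+p_j-k+1$ is due to Farber and Galashin~\cite[Section~10]{FG}, and we include a construction only to keep the proof self-contained. The lower bound cannot come from a purity theorem, because $\mc A_{I,J}$ need not be pure (see Corollary~\ref{impure}). We use instead an operation which moves one element of a set to a nearby position. It is a variant of shifting in extremal set theory~\cite{Fra}, and is close to the inductive arguments by which Leclerc and Zelevinsky~\cite{LZ} and Scott~\cite{Sco05} bounded the size of a weakly separated collection.

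Section~\ref{shifting} introduces this operation and reduces the problem to complementary pairs. In Section~\ref{justified} we sort the elements inside each block, which accounts for the terms $\binom{p_i}{2}$. The sets that survive the sorting are counted in Section~\ref{distance}, where Theorem~\ref{main} is proved. Section~\ref{flags} extends the result to sets of different sizes.

For a small example, take $I=\{1,2,4,7\}$ and $J=\{3,5,6,8\}$. Here $k=4$, the block sizes are $(2,1,1,2,1,1)$, and $(1,4)$ is the only heavy pair. So $d(I,J)=9-2-1=6$, one less than the balanced formula would give. The set responsible for the difference is $P_1\cup P_4=\{1,2,5,6\}$.

\section{Shifting Weakly Separated Collections}\label{shifting}

Place $1,\ldots,n$ clockwise on a circle. An \emph{arc} is a set of consecutive elements, and we always read an arc in the clockwise direction.

\begin{definition}[\cite{LZ}]\label{ws}
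Two sets $S,T\in\binom{[n]}{m}$ are \emph{weakly separated} if there are no $a,b,c,d$ in cyclic order with $a,c\in S\setminus T$ and $b,d\in T\setminus S$. A collection is \emph{weakly separated} if every two of its members are.
\end{definition}

We use two restatements of this condition. One is that some arc contains $S\setminus T$ and misses $T\setminus S$. The other is that the nonzero values of the function $\mathbf 1_S-\mathbf 1_T$ change sign at most twice around the circle. An arc of size $m$ is weakly separated from every $m$-element set.

\begin{theorem}[Oh--Postnikov--Speyer~\cite{OPS}, Danilov--Karzanov--Koshevoy~\cite{DKK}]\label{purity}
Every weakly separated collection in $\binom{[n]}{m}$ which is maximal by inclusion has $m(n-m)+1$ members.
\end{theorem}

For a family of sets $\mc A$, let $\rk\mc A$ be the largest size of a weakly separated collection contained in $\mc A$. If $\mc C_1\ni I$ and $\mc C_2\ni J$ are weakly separated collections, then $\mc C_1\cap\mc C_2\subseteq\mc A_{I,J}$. Conversely, if $\mc C\subseteq\mc A_{I,J}$ is weakly separated, then $\mc C\cup\{I\}$ and $\mc C\cup\{J\}$ extend to maximal weakly separated collections. So, as observed in~\cite[Section~2]{FG}, Theorem~\ref{purity} gives
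\begin{equation}\label{corank}
d(I,J)=m(n-m)+1-\rk\mc A_{I,J}.
\end{equation}
Everything we need in order to bound $\rk\mc A_{I,J}$ from above comes from the following operation.

\begin{definition}\label{shift}
Let $a\ne b$ be elements of $[n]$, and let $Q$ be the set of elements strictly between them, going clockwise from $a$ to $b$. A set $S$ is \emph{admissible} for $(a,b)$ if $b\notin S$ or $Q\subseteq S$. The \emph{shift} of $S$ is
\[
\sigma_{a,b}(S)=\begin{cases}(S\setminus\{b\})\cup\{a\}&\text{if $b\in S$ and $a\notin S$,}\\ S&\text{otherwise.}\end{cases}
\]
\end{definition}

If $b$ immediately follows $a$, then every set is admissible. We shift a collection by taking its image under $\sigma_{a,b}$, so its size may drop.

\begin{lemma}\label{loss}
Write $\sigma=\sigma_{a,b}$.
\begin{enumerate}
\item If $S,T\in\binom{[n]}{m}$ are admissible and weakly separated, then $\sigma(S)$ and $\sigma(T)$ are weakly separated.
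\item If $\mc C\subseteq\binom{[n]}{m}$ is a weakly separated collection of admissible sets, then $|\sigma(\mc C)|\ge|\mc C|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part we may assume that $\sigma(S)\neq S$, so that $S\cap\{a,b\}=\{b\}$ and $Q\subseteq S$. The effect of the shift on $\delta=\mathbf 1_S-\mathbf 1_T$ depends on $T\cap\{a,b\}$.
\begin{itemize}
\item If $T\cap\{a,b\}=\{b\}$, then $\delta$ does not change.
\item If $T\cap\{a,b\}=\{a\}$, then the values at $a$ and $b$ both become zero.
\item If $T\cap\{a,b\}=\{a,b\}$, then a value $-1$ moves from $a$ to $b$. Here $Q\subseteq T$, so it passes only over zeros.
\item If $T\cap\{a,b\}=\emptyset$, then a value $+1$ moves from $b$ to $a$. Since $Q\subseteq S$, it passes only over values $0$ and $+1$.
\end{itemize}
In no case does the number of sign changes increase.

For the second part, two different sets have the same image only if they are $U\cup\{a\}$ and $U\cup\{b\}$ for some $U$ disjoint from $\{a,b\}$. Suppose that $\mc C$ contains two such pairs, coming from $U\ne U'$. These two sets have equal size, so we can pick $x\in U\setminus U'$ and $y\in U'\setminus U$. Admissibility gives $Q\subseteq U\cap U'$, and therefore $x,y\notin Q\cup\{a,b\}$. After exchanging $U$ and $U'$ if necessary, $a,b,x,y$ are in cyclic order. These four elements show that $U\cup\{a\}$ and $U'\cup\{b\}$ are not weakly separated, a contradiction.
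\end{proof}

As a first application, we show that the distance only sees the symmetric difference of $I$ and $J$. For balanced pairs this follows from the results of~\cite[Section~3]{FG}.

\begin{lemma}\label{erase}
Let $I,J\in\binom{[n]}{m}$, and suppose that $e$ belongs to both of them or to neither. Then $d(I,J)$ does not change when $e$ is erased from $I$, from $J$, and from the circle.
\end{lemma}

\begin{proof}
Rotating the circle and complementing all sets both preserve weak separation. So we may assume that $e=n$ and $n\notin I\cup J$; in particular $m<n$. Let $\mc A=\mc A_{I,J}$, and let $\mc A'=\mc A\cap\binom{[n-1]}{m}$, which is the corresponding family for the smaller circle. By~\eqref{corank}, we need to show that $\rk\mc A=\rk\mc A'+m$.

There are $m$ arcs of size $m$ which contain $n$, and they can be added to any weakly separated collection in $\mc A'$. Hence $\rk\mc A\ge\rk\mc A'+m$.

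Conversely, let $\mc C\subseteq\mc A$ be weakly separated. Apply the shifts $\sigma_{n-s,n}$ for $s=1,\ldots,m$, in this order. By induction, after $s$ shifts every set of the collection which contains $n$ also contains $n-1,\ldots,n-s$. So all sets are admissible for the next shift. The sets $I$ and $J$ do not contain $n$, so they are admissible and fixed throughout. By Lemma~\ref{loss}, each shift produces a weakly separated collection in $\mc A$ and loses at most one set. At the end no set contains $n$, since such a set would have more than $m$ elements. Therefore $\rk\mc A'\ge|\mc C|-m$.
\end{proof}

\section{Justified Sets}\label{justified}

In this section $P_1,\ldots,P_\ell$ are arbitrary disjoint nonempty arcs of $[n]$, whose sizes satisfy $p_i\le\min(m,n-m)$.

\begin{definition}
A set $S\in\binom{[n]}{m}$ is \emph{justified} if $S\cap P_i$ is an initial segment of $P_i$, possibly empty, for every $i$. We write $\mc A^\circ_{I,J}$ for the family of justified sets in $\mc A_{I,J}$.
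\end{definition}

We will compare the ranks of $\mc A_{I,J}$ and $\mc A_{I,J}^\circ$. Shifts give one inequality, and the following sets give the other. For a nonempty subarc $X\subseteq P_i$, let
\[
R(X)=X\cup\{\text{the $m-|X|$ elements which come right after $P_i$}\}.
\]
We call the second part the \emph{tail} of $R(X)$. The bound on $p_i$ guarantees that the tail is defined and is disjoint from $P_i$. The set $R(X)$ meets each $P_j$ with $j\neq i$ in an initial segment. Hence it is justified exactly when $X$ is an initial segment of $P_i$.

\begin{lemma}\label{frame}
Each set $R(X)$ is weakly separated from every justified set and from every set $R(X')$.
\end{lemma}

\begin{proof}
Let $X\subseteq P_i$, and let $S$ be any $m$-element set for which $Y=S\cap P_i$ is an initial segment of $P_i$. Read $\mathbf 1_{R(X)}-\mathbf 1_S$ clockwise from the start of $P_i$. It is nonpositive on $Y$, nonnegative on $P_i\setminus Y$ and on the tail, and nonpositive on the rest of the circle. So $R(X)$ and $S$ are weakly separated. This covers the justified sets, and also the sets $R(X')$ with $X'\subseteq P_j$ and $j\ne i$.

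Now let $X,X'\subseteq P_i$, say with $|X|\le|X'|$. The tail of $R(X')$ is contained in the tail of $R(X)$. So the arc $X'$ contains $R(X')\setminus R(X)$, and it misses $R(X)\setminus R(X')$.
\end{proof}

\begin{theorem}\label{sorting}
If $I$ and $J$ are justified, then
\[
\rk\mc A_{I,J}=\rk\mc A^\circ_{I,J}+\sum_{i=1}^{\ell}\binom{p_i}{2}.
\]
Moreover, for every weakly separated $\mc C\subseteq\mc A_{I,J}$ there is a weakly separated $\mc C^\circ\subseteq\mc A^\circ_{I,J}$ which contains all justified members of $\mc C$ and satisfies $|\mc C^\circ|\ge|\mc C|-\sum_i\binom{p_i}{2}$.
\end{theorem}

\begin{proof}
Let $a_1,\ldots,a_p$ be the elements of one of the arcs, in order. Apply the shifts
\[
\sigma_{a_1,a_2},\ \sigma_{a_2,a_3},\ \ldots,\ \sigma_{a_{p-1},a_p}
\]
one after another. Afterwards, any set which contains $a_p$ contains the whole arc. Repeat this for $a_1,\ldots,a_{p-1}$, and so on, as in bubble sort. After $\binom p2$ shifts, every set meets the arc in an initial segment. Now do the same for each of the other arcs.

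Every set is admissible for these shifts, and justified sets, including $I$ and $J$, are fixed by them. By Lemma~\ref{loss}, the final image $\mc C^\circ$ of $\mc C$ has all the required properties. This proves the second statement, and the inequality $\le$ in the first.

For the opposite inequality, take a weakly separated collection of maximum size in $\mc A^\circ_{I,J}$. Add the sets $R(X)$ for all nonempty subarcs $X\subseteq P_i$ which are not initial segments. There are $\binom{p_i}{2}$ such subarcs in $P_i$. Each added set fails to be justified on $P_i$ and only there, and it meets $P_i$ in $X$. So the added sets are new and distinct. By Lemma~\ref{frame}, the enlarged collection is weakly separated and lies in $\mc A_{I,J}$.
\end{proof}

\section{The Cluster Distance}\label{distance}

By Lemma~\ref{erase}, we may assume throughout this section that $n=2k$, $m=k$, and $J=[2k]\setminus I$. The blocks $P_1,\ldots,P_{2u}$ are then arcs which partition the circle. Since $u\ge2$, we have $p_i<k$ for all $i$. We apply Section~\ref{justified} to these arcs. The sets $I$ and $J$ are unions of blocks, so they are justified, and it remains to understand $\mc A^\circ_{I,J}$.

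\begin{definition}\label{heavysets}
Let $(i,j)$ be a heavy pair, and put $x_{ij}=p_i+p_j-k$. For $0\le t\le x_{ij}$, define two justified $k$-element sets as follows.
\begin{itemize}
\item $S^{ij}_t$ consists of the first $k-p_j+t$ elements of $P_i$ and the first $p_j-t$ elements of $P_j$.
\item $T^{ij}_t$ consists of the first $t$ elements of $P_i$, the first $x_{ij}-t$ elements of $P_j$, and all the other blocks.
\end{itemize}
\end{definition}

The $S_t^{ij}$ are all the justified sets contained in $P_i\cup P_j$, and the $T_t^{ij}$ are all the justified sets whose complements are contained in $P_i\cup P_j$. The next lemma should be compared with the description of $\mc A_{I,J}$ for balanced pairs in~\cite{FG}.

\begin{lemma}\label{list}
The family $\mc A^\circ_{I,J}$ consists of the following sets:
\begin{enumerate}
\item the sets $R(X)$, where $X$ is a nonempty initial segment of a block;
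\item the sets $S^{ij}_t$ and $T^{ij}_t$, where $(i,j)$ is heavy and $0\le t\le x_{ij}$.
\end{enumerate}
There are exactly $2k$ sets of the first kind.
\end{lemma}

\begin{proof}
The sets of the first kind lie in $\mc A^\circ_{I,J}$ by Lemma~\ref{frame}. For $S=S_t^{ij}$, the arc $P_j$ contains $S\setminus I$ and misses $I\setminus S$, while the arc $P_i$ contains $S\setminus J$ and misses $J\setminus S$. For $T=T_t^{ij}$, the arc $P_i$ contains $I\setminus T$ and misses $T\setminus I$, while the arc $P_j$ contains $J\setminus T$ and misses $T\setminus J$. So the sets of the second kind lie in $\mc A^\circ_{I,J}$ too.

Conversely, let $S\in\mc A^\circ_{I,J}$. Call a block \emph{full} if it is contained in $S$, and \emph{empty} if it is disjoint from $S$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $S$ is contained in a sequence of distinct consecutive blocks, all of which are full except possibly the first and the last, then $S$ is of the first kind.
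\end{itemize}
Indeed, since $S$ is justified, it equals $R(X)$, where $X$ is its intersection with the first block of the sequence that it meets.

The sets $I$ and $J$ are not weakly separated, so $S\ne I,J$. Choose an arc $\alpha$ which contains $S\setminus I$ and misses $I\setminus S$. We can shrink it until its endpoints are in $S\setminus I$, and then extend it to the ends of the even blocks containing these endpoints. So we may assume that $\alpha$ is a union of blocks. In the same way, choose an arc $\beta$ which is a union of blocks, contains $S\setminus J$, and misses $J\setminus S$. Neither arc is empty or the whole circle. By construction,
\begin{itemize}
\item odd blocks inside $\alpha$ are full, and even blocks outside $\alpha$ are empty;
\item even blocks inside $\beta$ are full, and odd blocks outside $\beta$ are empty.
\end{itemize}
It follows that the blocks in $\alpha\cap\beta$ are full and the blocks outside $\alpha\cup\beta$ are empty. An odd block in $\alpha\setminus\beta$ would be both full and empty, so $\alpha\setminus\beta$ contains only even blocks. Likewise $\beta\setminus\alpha$ contains only odd blocks. In particular, neither difference contains two adjacent blocks. There are three cases.

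Suppose that $\alpha$ and $\beta$ are disjoint. Then $\beta$ is a single odd block $P_i$, and $\alpha$ is a single even block $P_j$. We have $S\subseteq P_i\cup P_j$, so $p_i+p_j\ge k$. If these blocks are adjacent, then $(*)$ applies. Otherwise $(i,j)$ is heavy and $S$ is one of the $S^{ij}_t$.

Suppose that $\alpha$ and $\beta$ cover the circle. Then the complement of $\alpha$ is a single odd block $P_i$, and the complement of $\beta$ is a single even block $P_j$. All other blocks are full, so the complement of $S$ lies in $P_i\cup P_j$, and again $p_i+p_j\ge k$. If these blocks are adjacent, then $(*)$ applies to the sequence of all blocks which starts at one of them and ends at the other. Otherwise $(i,j)$ is heavy and $S$ is one of the $T^{ij}_t$.

In the remaining case, $\alpha\cup\beta$ is a proper arc and $\alpha\cap\beta$ is a nonempty subarc of it. The part of $\alpha\cup\beta$ on either side of $\alpha\cap\beta$ lies in one of the two differences, so it consists of at most one block. Hence $(*)$ applies to $\alpha\cup\beta$.

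Finally, there are $\sum_ip_i=2k$ choices of $X$, and we check that $R(X)$ determines $X$. If $X=P_i$, then $R(X)$ is an arc which starts at the first element of $P_i$. If $X$ is a proper initial segment of $P_i$, then $R(X)$ has exactly two maximal arcs, namely $X$ and the tail. They start at the first elements of $P_i$ and $P_{i+1}$, respectively, with indices modulo $2u$. Since there are at least four blocks, this determines $i$, and then $X=R(X)\cap P_i$.
\end{proof}

The sets of the second kind cannot all be used at once.

\begin{lemma}\label{conflict}
Let $(i,j)$ be heavy. The sets $S^{ij}_s$ and $T^{ij}_t$ fail to be weakly separated if and only if
\[
t-s<k-p_j\qquad\text{and}\qquad s-t<k-p_i.
\]
In particular, $S^{ij}_t$ and $T^{ij}_t$ are never weakly separated.
\end{lemma}

\begin{proof}
Write $S=S_s^{ij}$ and $T=T_t^{ij}$. The first inequality says that $S\setminus T$ meets $P_i$, and the second says that it meets $P_j$. The two gaps between $P_i$ and $P_j$ are nonempty and lie in $T\setminus S$. So if both inequalities hold, then $S$ and $T$ are not weakly separated. If one of them fails, then $S\setminus T$ lies in a single block. Both sets are justified, so this block misses $T\setminus S$, and they are weakly separated.
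\end{proof}

With these lemmas in hand, the main theorem comes down to a count.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h=\sum(x_{ij}+1)$, where the sum is over all heavy pairs. We claim that
\begin{equation}\label{justrank}
\rk\mc A^\circ_{I,J}=2k+h.
\end{equation}

\textbf{Step 1.} Let $\mc C\subseteq\mc A^\circ_{I,J}$ be weakly separated. It has at most $2k$ members of the first kind in Lemma~\ref{list}. By Lemma~\ref{conflict}, for each heavy pair $(i,j)$ and each $0\le t\le x_{ij}$ it contains at most one of $S^{ij}_t$ and $T^{ij}_t$. Hence $|\mc C|\le 2k+h$.

\textbf{Step 2.} Consider the $2k$ sets of the first kind together with all the sets $S^{ij}_t$. A set of the first kind meets two adjacent blocks, whereas $S_t^{ij}$ meets exactly the two non-adjacent blocks $P_i$ and $P_j$. So we have listed $2k+h$ distinct members of $\mc A^\circ_{I,J}$. By Lemma~\ref{frame}, to see that they form a weakly separated collection we only need to compare two sets $S=S_s^{ij}$ and $S'=S_t^{i'j'}$.

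Any two heavy pairs share a block. Otherwise their four blocks would cover all $2k$ elements, so that $u=2$; but then every odd block is adjacent to every even block, and there are no heavy pairs. So $S\cup S'$ meets at most three blocks. Since both sets are justified, $\mathbf 1_S-\mathbf 1_{S'}$ takes at most one nonzero value on each block. It therefore cannot change sign four times, and $S$ and $S'$ are weakly separated. This proves~\eqref{justrank}.

Combining~\eqref{corank}, Theorem~\ref{sorting}, and~\eqref{justrank}, we get
\[
d(I,J)=k^2+1-\sum_i\binom{p_i}{2}-2k-h=(k-1)^2-\sum_i\binom{p_i}{2}-h.\qedhere
\]
\end{proof}

Farber and Galashin remark that their main theorem fails for some unbalanced pairs~\cite[Section~3]{FG}. The count above gives an explicit range in which purity itself fails. It includes, for instance, the block sizes $(4,1,1,4,1,1)$.

\begin{corollary}\label{impure}
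Let $I$ and $J$ be complementary, and suppose that some heavy pair satisfies $x_{ij}\ge k-\max(p_i,p_j)$. Then $\mc A_{I,J}$ contains maximal weakly separated collections of different sizes.
\end{corollary}

\begin{proof}
By Lemma~\ref{conflict}, the sets $S_s^{ij}$ and $T_t^{ij}$ are weakly separated for $(s,t)=(0,x_{ij})$ or for $(s,t)=(x_{ij},0)$. Extend such a pair to a weakly separated collection $\mc C$ which is maximal in $\mc A_{I,J}$, and suppose that $|\mc C|=\rk\mc A_{I,J}$. The collection $\mc C^\circ$ from Theorem~\ref{sorting} still contains both sets, and it has $2k+h$ members. By Step~1, it contains exactly one of $S_r^{ij}$ and $T_r^{ij}$ for each $0\le r\le x_{ij}$. Both letters occur, so it contains some $S_{r}^{ij}$ and $T_{r'}^{ij}$ with $|r-r'|=1$.

A heavy pair exists only when $u\ge3$, so $k-p_i\ge2$ and $k-p_j\ge2$. By Lemma~\ref{conflict}, these two sets are not weakly separated. This contradiction shows that $|\mc C|<\rk\mc A_{I,J}$.
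\end{proof}

\section{Flag Minors}\label{flags}

The original definition of Leclerc and Zelevinsky~\cite{LZ} applies to subsets of $[n]$ of any size, which index the flag minors of a matrix.

\begin{definition}
A set $S\subseteq[n]$ \emph{surrounds} $T\subseteq[n]$ if no element of $S\setminus T$ lies between two elements of $T\setminus S$ in the usual order. The two sets are \emph{weakly separated} if $|S|\le|T|$ and $S$ surrounds $T$, or if $|T|\le|S|$ and $T$ surrounds $S$.
\end{definition}

For sets of equal size this agrees with Definition~\ref{ws}. Every maximal weakly separated collection in $2^{[n]}$ has $\binom{n+1}{2}+1$ members~\cite{DKK,OPS}. For $I,J\subseteq[n]$, let $d_{\mathrm{fl}}(I,J)$ be the least value of $|\mc C_1\setminus\mc C_2|$ over such collections $\mc C_1\ni I$ and $\mc C_2\ni J$. To compute it we use the standard device of padding (cf.~\cite{OPS}). Let
\[
\pad(S)=S\cup\{n+1,\ldots,2n-|S|\}\in\binom{[2n]}{n}.
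\]

\begin{theorem}\label{flagthm}
For all $I,J\subseteq[n]$ we have $d_{\mathrm{fl}}(I,J)=d(\pad(I),\pad(J))$. So $d_{\mathrm{fl}}(I,J)$ is zero if $I$ and $J$ are weakly separated, and is otherwise given by Theorem~\ref{main} for the padded sets.
\end{theorem}

\begin{proof}
Apply Section~\ref{justified} to the circle $[2n]$ with the single arc $P=\{n+1,\ldots,2n\}$. Then $\pad$ is a bijection from $2^{[n]}$ to the justified sets in $\binom{[2n]}{n}$. If $|S|=|T|$, padding does not change the differences $S\setminus T$ and $T\setminus S$. If $|S|<|T|$, it adds a nonempty subset of $P$ to $S\setminus T$ and adds nothing to $T\setminus S$. In that case the padded sets are weakly separated exactly when $S$ surrounds $T$. So $S$ and $T$ are weakly separated if and only if $\pad(S)$ and $\pad(T)$ are.

Write $I'=\pad(I)$ and $J'=\pad(J)$. The argument for~\eqref{corank}, followed by Theorem~\ref{sorting}, gives
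\[
d_{\mathrm{fl}}(I,J)=\binom{n+1}{2}+1-\rk\mc A^\circ_{I',J'}=n^2+1-\rk\mc A_{I',J'}=d(I',J').\qedhere
\]
\end{proof}

\section{Open Questions}\label{questions}

\begin{enumerate}[wide, labelindent=0pt, label=\textbf{(\arabic*)}]

\item For which pairs is $\mc A_{I,J}$ pure? Being balanced is sufficient by~\cite{FG}, and Corollary~\ref{impure} gives an obstruction, but there are pairs covered by neither statement.

\item Lemma~\ref{erase} and Theorem~\ref{sorting} hold, with the same proofs, for the rank of the family of sets weakly separated from any number of given sets. Only the count in Section~\ref{distance} uses that there are two of them. Is there a formula for three?

\item Following~\cite{FG}, we have only used clusters which consist of Pl\"ucker coordinates. Allowing all clusters of $\Gr(m,n)$ gives a distance which is at most $d(I,J)$. Can it also be expressed in terms of the block sizes?

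\end{enumerate}

\end{document}
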